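\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ind}[1]{[\![#1]\!]}

\begin{document}

\title[Sparse polynomials and universality of toric codes]{$\F_q$-zeros of sparse polynomials\\ and universality of toric codes}
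\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sparse polynomials, toric codes, Minkowski length, universality, undecidability}
\subjclass[2020]{Primary 11T06, 14G50, 52B20; Secondary 11U05, 14G15, 94B27}

\begin{abstract}
Let $N_P(q)$ be the largest number of zeros in $(\F_q^*)^n$ of a non-zero Laurent polynomial with exponents in a lattice polytope $P$. This number determines the minimum distance of the toric code of $P$. We prove that, for $q$ prime to $6$, the functions $N_P$ are universal. For every family of varieties over $\Z$ there is a polytope $P$ such that, for large $q$, the largest number of $\F_q$-points on a member of the family is the integer nearest to $(N_P(q)-A(q))/B(q)$, where $A$ and $B$ are fixed polynomials. As a consequence, there is a polytope for which the asymptotic expansion of $N_P(q)$ has an uncomputable coefficient, and no algorithm decides which polynomials in $q$ are eventually upper bounds for $N_P(q)$. Thus the problem of bounding $N_P$ sharply, posed by Meyer, Soprunov, and Soprunova, has no effective solution in high dimension.
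\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\F_q[x_1^{\pm1},\dots,x_n^{\pm1}]$ be a non-zero Laurent polynomial, and let $N_f$ be its number of zeros in the torus $(\F_q^*)^n$. By the theorem of Lang and Weil \cite{LW},
\begin{equation}\label{e:LW}
N_f=r\,q^{n-1}+O(q^{n-3/2}),
\end{equation}
where $r$ is the number of distinct absolutely irreducible factors of $f$ defined over $\F_q$. The implied constant depends only on $n$ and on a bound for the exponents.

We study the extremal problem in which the exponents are restricted and the coefficients are free. For a lattice polytope $P\subset\R^n$, let $\cL_P$ be the $\F_q$-span of the monomials $x^a$ with $a\in P\cap\Z^n$, and put
$$N_P(q)=\max\{N_f: 0\ne f\in\cL_P\}.$$
Newton polytopes add when polynomials are multiplied. Hence the largest number of non-unit factors of an element of $\cL_P$ is the {\it Minkowski length} $L(P)$ of Soprunov and Soprunova \cite{SS1}: the largest number of lattice polytopes of positive dimension whose sum lies in $P$. By \eqref{e:LW}, the leading term of $N_P(q)$ is $L(P)q^{n-1}$. The lower terms can depend on the arithmetic of $\F_q$.

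\begin{Ex}
For $P=\conv\{0,de_1,\dots,de_n\}$ and $q>d+1$ one has $N_P(q)=d(q-1)^{n-1}$, see \cite{LSw}. For $P=\conv\{e_1,e_2,e_3,e_1+e_2+e_3\}$ one has $N_P(q)=(q-1)^2+2$ if $q$ is odd and $N_P(q)=(q-1)^2$ if $q$ is even, by the count in Proposition~\ref{P:blocks}.
\end{Ex}

Meyer, Soprunov, and Soprunova pose the following two problems \cite[Problems 1.3 and 1.4]{MSS}. For large $q$ they are equivalent, see Lemma~\ref{L:factors}.

\begin{Prob}\label{Pr:all}
Bound $N_P(q)$ from above, sharply if possible, using geometric invariants of $P$.
\end{Prob}

\begin{Prob}\label{Pr:max}
Do the same for the maximum of $N_f$ over those $f\in\cL_P$ which have $L(P)$ non-unit factors.
\end{Prob}

For $n=2$, following Little and Schenck \cite{LSc}, it was shown in \cite{SS1} that $N_P(q)\le L(P)(q-1)+\lfloor2\sqrt q\rfloor-1$ for large $q$. For $n=3$, building on Whitney's thesis \cite{Wh}, the paper \cite{MSS} proves
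$$N_P(q)\le L(P)(q-1)^2+2(q-1)(2\sqrt q-1)$$
for large fields of characteristic greater than $41$. Exact values are known for special classes, among them boxes and standard simplices \cite{LSw}, certain products and pyramids \cite{SS2}, some order polytopes \cite{CH}, and some small $3$-polytopes \cite{BCGJ}. These values are simple expressions in $q$, and one might hope for a rule that reads such an expression off any polytope. We show that there is no such rule.

\subsection{Our approach and results}
Polynomials $F_1,\dots,F_r$ with integer coefficients in $s=(s_1,\dots,s_k)$ and $y=(y_1,\dots,y_l)$ define the function
$$(q,s)\mapsto|\{y\in\F_q^l: F_1(s,y)=\dots=F_r(s,y)=0\}|,\qquad s\in\F_q^k.$$
We call a linear combination of such functions, with coefficients in $\Q(q)$, a {\it counting function} in $k$ parameters. Counting functions form a ring. Our main result says that maximizing any counting function is a special case of finding $N_P(q)$.

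\begin{Th}\label{T:main}
Let $\Phi$ be a counting function and $\mu(q)=\max_s\Phi(q,s)$. There exist a lattice polytope $P$ and polynomials $A,B\in\Q[q]$, the leading coefficient of $B$ being a positive integer, such that
$$N_P(q)=A(q)+B(q)\bigl(\mu(q)+O(1/q)\bigr)$$
as $q\to\infty$ through prime powers coprime to $6$.
\end{Th}

If $\mu$ is integer-valued, it is recovered from $N_P$ by rounding. For instance, $\mu(q)$ can be the number of $\F_q$-points of any scheme of finite type over $\Z$. It can also be the largest number of points on a curve of a fixed genus, see Example~\ref{Ex:families}. Combining Theorem~\ref{T:main} with the solution of Hilbert's tenth problem gives the following.

\begin{Th}[Corollary~\ref{C:undecidable}]\label{T:intro-undecidable}
There exist a lattice polytope $P$, a polynomial $A\in\Q[q]$, an integer $\ell\ge1$, and an uncomputable real number $\Omega$ such that
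$$N_P(q)=A(q)+(\Omega+o(1))\,q^{\ell}$$
for $q$ coprime to $6$. For this fixed $P$, no algorithm decides, given $U\in\Q[q]$, whether $N_P(q)\le U(q)$ for all sufficiently large such $q$.
\end{Th}

So the sharp forms of Problems~\ref{Pr:all} and~\ref{Pr:max} have no effective solution in general, even for large prime $q$. There are two limitations. Characteristics $2$ and $3$ are excluded. Also, our polytopes have very large dimension, and $\mu$ appears far below the leading term of $N_P$. The theorems therefore do not restrict estimates for the first few terms, such as those quoted above.

The difficulty in Theorem~\ref{T:main} is that we choose only the polytope. Every relation among the coefficients of $f$ has to be forced by the maximality of $N_f$. The proof has four steps.

First, we add long chains of segments to a product of small $3$-polytopes and classify the maximal Minkowski decompositions in the sum (Section~\ref{S:chains}). This turns the computation of $N_P$ into the minimization of a partition function whose variables are squares in $\F_q^*$ (Section~\ref{S:systems}). Second, we combine the available interactions so that they cancel to high order in $1/q$, except for one prescribed term (Section~\ref{S:networks}). Third, we express every counting function through multiplicative relations and a single conic (Section~\ref{S:conic}). Finally, we prove that at a minimum all coefficients take their intended values, apart from those that represent $s$ (Section~\ref{S:main}).

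Several ideas come from elsewhere. The two $3$-polytopes, and the bounds for their numbers of zeros, are from \cite{MSS}. The models for Theorem~\ref{T:main} are Mn\"ev's universality theorem \cite{Mn} and the theorem of Belkale and Brosnan \cite{BB} on point counts of graph hypersurfaces, although we use neither. Our chains are series compositions in the Potts model \cite{So}. Simulating interactions by auxiliary variables is a familiar device for spin systems, see De las Cuevas and Cubitt \cite{DC}. Hilbert's tenth problem was used by Hatami and Norine \cite{HN} to prove that inequalities between graph densities are undecidable. Hrushovski \cite[\S2]{Hr} used it to show that Ax's decidable theory of finite fields \cite{Ax} becomes undecidable when intervals are added. That exact point counts also give access to integer arithmetic may well be folklore, and we claim no novelty for that step.

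\subsection{Application to toric codes}
The {\it toric code} $\cC_P$, introduced by Hansen \cite{Ha}, consists of the vectors of values of the elements of $\cL_P$ on $(\F_q^*)^n$. When $q$ is large its minimum distance is $d(\cC_P)=(q-1)^n-N_P(q)$. Thus our results can be restated for codes.

\begin{Cor}\label{C:codes}
Let $q$ range over large prime powers coprime to $6$.
\begin{enumerate}
\item For every family of varieties over $\Z$ there are $P$ and $A,B\in\Q[q]$ such that the largest number of $\F_q$-points on a member of the family is the integer nearest to $(A(q)-d(\cC_P))/B(q)$.
\item There is a polytope $P$ for which it is undecidable which polynomials in $q$ are eventually lower bounds for $d(\cC_P)$.
\item There is a polytope $P$ for which computing $d(\cC_P)$ from a prime $q$, given in binary, is NP-hard under randomized reductions.
\end{enumerate}
\end{Cor}

These statements are proved in Section~\ref{S:examples}. In (3) the polytope, and hence the dimension of the code, is fixed. In Vardy's hardness theorem for the minimum distance \cite{Va}, the code is part of the input.

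\section{Preliminaries}

\subsection{Conventions}
From now on $q$ is large and coprime to $6$. We put
$$t=\frac1{q-1},\qquad G=\{x^2:x\in\F_q^*\},$$
so that $|G|=1/(2t)$. A {\it series} is a power series in $t$ with rational coefficients and positive radius of convergence. Its {\it order} is its lowest exponent, and its {\it sign} is the sign of the corresponding coefficient. Implied constants may depend on the fixed combinatorial data. They do not depend on $q$ or on any element of $\F_q$.

The symbol $\ind{\,\cdot\,}$ equals $1$ if the enclosed statement holds and $0$ otherwise, and $\E$ denotes an average. The {\it norm} of $a\in\Z^r$, and of the monomial $X^a$, is $\sum|a_i|$.

\subsection{Minkowski length}
A {\it maximal decomposition} in $P$ is a sum of $L(P)$ lattice polytopes of positive dimension which lies in $P$. The first lemma is well known, see \cite[\S1]{MSS}.

\begin{Lemma}\label{L:factors}
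For large $q$, every non-zero $f\in\cL_P$ with $N_f=N_P(q)$ is a product of $L(P)$ non-units over $\F_q$. Their Newton polytopes form a maximal decomposition in $P$.
\end{Lemma}

\begin{proof}
Choose a primitive segment in each summand of a maximal decomposition, and choose pairwise non-associate binomials with these Newton polytopes. Their product has $r=L(P)$ in \eqref{e:LW}. Hence so does any $f$ with $N_f=N_P(q)$.
\end{proof}

\begin{Lemma}\label{L:product}
Let $R=R_1\times\dots\times R_b$ with all $L(R_i)=1$. Then $L(R)=b$. Up to translations, every maximal decomposition in $R$ consists of one subpolytope of each $R_i$.
\end{Lemma}

\begin{proof}
Each summand has a projection of positive dimension to some factor. For each factor at most one summand does.
\end{proof}

Let $\mathbf 1=(1,\dots,1)$, and let $\Gamma_k$ be the image of the cube $[0,1]^k$ in $\R^k/\R\mathbf 1$, with lattice $\Z^k/\Z\mathbf 1$. Its lattice points are the images of the vertices of the cube. The preimage of $0$ is the diagonal $[0,\mathbf 1]$. A point of the cube with one coordinate $0$ and another coordinate $1$ is the only preimage of its image.

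\begin{Lemma}\label{L:cycle}
For $k\ge3$ we have $L(\Gamma_k)=k$. Up to translations, the only maximal decomposition consists of the images of the segments $[0,e_l]$.
\end{Lemma}

\begin{proof}
Take indices modulo $k$. The map $e_l\mapsto e_{l+1}-e_l$ identifies $\Gamma_k$ with a translate of $\Gamma=\sum_l[e_l,e_{l+1}]$. On $\Gamma$ we have
$$\textstyle\sum x_l=k,\qquad 0\le x_l\le2,\qquad x_l+x_{l+1}\le3.$$
Write a sum of $r$ lattice polytopes of positive dimension in $\Gamma$ as $p+P_1+\dots+P_r$, where every coordinate has minimum $0$ on every $P_i$. Then $p\ge0$, and $\sum x_l$ is a constant positive integer on each $P_i$. Hence $r\le k$.

If $r=k$, then $p=0$ and $P_i=\conv\{e_l:l\in I_i\}$ with $|I_i|\ge2$. Each $l$ lies in at most two of the sets $I_i$. So all $I_i$ are pairs and each $l$ lies in exactly two of them. At most three of the pairs meet $\{l,l+1\}$, so one of them equals $\{l,l+1\}$.
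\end{proof}

\subsection{Two polytopes of Minkowski length one}
As in \cite{MSS}, let
$$S_2=\conv\{e_1,e_2,e_3,e_1+e_2+e_3\},\qquad E=\conv(S_2\cup\{0\}).$$
Their only lattice points are their vertices, and these have distinct pairwise sums. Hence $L(S_2)=L(E)=1$. We call a non-zero $f\in\cL_P$ {\it optimal} if $N_f=N_P(q)$. The upper bounds in the next statement are in \cite[Prop 5.6]{MSS}. We also need the optimal polynomials.

\begin{Prop}\label{P:blocks}
\begin{enumerate}
\item $N_{S_2}(q)=(q-1)^2+2$. The optimal polynomials are $c_1x+c_2y+c_3z+c_4xyz$ with all $c_i\ne0$ and $\gamma=c_1c_2/(c_3c_4)\in G$. Such a polynomial has $q-3+q\ind{z_0^2=\gamma}$ zeros with $z=z_0$.
\item $N_E(q)=(q-1)^2+3$. Up to rescaling the polynomial and the variables, the optimal polynomials are $1-x-y+z(xy-\alpha\beta)$, where $\alpha,\beta\in\F_q^*$ are distinct and $\alpha+\beta=1$. Such a polynomial has $q-3+\ind{x_0=1}+q\ind{x_0\in\{\alpha,\beta\}}$ zeros with $x=x_0$.
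\end{enumerate}
\end{Prop}

\begin{proof}
For $g,h\in\F_q$ we have
\begin{equation}\label{e:linear}
|\{w\in\F_q^*:g+wh=0\}|=1-\ind{g=0}-\ind{h=0}+q\ind{g=h=0}.
\end{equation}
Any set of vertices of $E$, other than the vertex sets of $S_2$ and $E$, lies in a unimodular simplex. A polynomial with such a support is equivalent to a linear one and has at most $(q-1)^2$ zeros.

For (1), apply \eqref{e:linear} to $(c_1x+c_3z_0)+y(c_2+c_4xz_0)$ and sum over $x$. This gives the stated count for any $\gamma\in\F_q^*$. Its sum over $z_0$ is $(q-1)^2+2$ if $\gamma\in G$, and $(q-1)(q-3)$ otherwise.

For (2), a polynomial with five terms rescales to $1-x-y+z(xy-c)$ with $c\ne0$. By \eqref{e:linear} it has $q-3+\ind{x_0=1}+q\ind{x_0(1-x_0)=c}$ zeros with $x=x_0$. The total is $(q-1)^2+3$ if $x(1-x)=c$ has two roots in $\F_q$, and is less than $(q-1)^2$ otherwise.
\end{proof}

\section{Classifying maximal decompositions in polytopes with chains}\label{S:chains}

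Let $\Lambda_0=\Z^r\oplus(\Z^3)^b$ and $R=\{0\}\times R_1\times\dots\times R_b$, where each {\it block} $R_i$ is $S_2$ or $E$. Take finitely many vectors $a_j\in\Lambda_0$ of norm at most $10$, and integers $k_j\ge k_0=15000$. Let $\Lambda$ be the lattice generated by $\Lambda_0$ and by new vectors $e_{j,l}$, $1\le l\le k_j$, subject to the relations
$$e_{j,1}+\dots+e_{j,k_j}=a_j.$$
The segments $[0,e_{j,l}]$ with a fixed $j$ form the $j$-th {\it chain}. Put
\begin{equation}\label{e:P}
P=R+\sum_{j,l}\,[0,e_{j,l}]\subset\Lambda\otimes\R.
\end{equation}
It will be important that $k_0$ does not depend on the number of blocks or chains.

\begin{Lemma}\label{L:fiber}
For any set $J$ of chains, $L\bigl(R+\sum_{j\in J}[0,a_j]\bigr)\le b+30|J|$.
\end{Lemma}

\begin{proof}
The vectors $a_j$, $j\in J$, have non-zero coordinates in $b'\le10|J|$ blocks. At most $b-b'$ summands of a decomposition have a projection of positive dimension to one of the other blocks. Every other summand has width at least $1$ in one of the remaining coordinates. Widths are additive, and the widths of the polytope in these coordinates add up to at most $3b'+10|J|$.
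\end{proof}

\begin{Th}\label{T:chains}
The polytope \eqref{e:P} has Minkowski length $b+\sum k_j$. Up to translations, every maximal decomposition in $P$ consists of the segments $[0,e_{j,l}]$ and one subpolytope of each block.
\end{Th}

\begin{proof}
The quotient by $\Lambda_0$ gives a projection $\mathrm{pr}=(\mathrm{pr}_j):P\to\prod\Gamma_{k_j}$. For a lattice point $p\in P$ let $J(p)=\{j:\mathrm{pr}_j(p)=0\}$. The fiber of $P$ through $p$ is a lattice translate of $R+\sum_{j\in J(p)}[0,a_j]$.

Consider first a sum of at least $b+\sum k_j$ lattice segments in $P$. Say that a segment {\it meets} the $j$-th chain if $\mathrm{pr}_j$ is not constant on it. Call a segment {\it vertical} if it meets no chain. Let $r_j$ be the number of segments meeting the $j$-th chain, so $r_j\le k_j$ by Lemma~\ref{L:cycle}. Let $d_i$ be the number of chains met by the $i$-th non-vertical segment. Since $\sum r_j=\sum d_i$, there are $\sum k_j-\delta$ non-vertical segments, where
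$$\delta=\sum_j(k_j-r_j)+\sum_i(d_i-1)\ge0.$$

We claim that $\delta=0$. Call the $j$-th chain {\it regular} if $r_j=k_j$ and the segments meeting it meet no other chain. At most $2\delta$ chains are not regular, and at most $2\delta/k_0$ chains have $r_j<k_j/2$.

Form a point $p$ by adding one endpoint of each segment. For each regular chain, choose the endpoints of the segments meeting it so that $\mathrm{pr}_j(p)\ne0$. Choose all other endpoints uniformly and independently. By Erd\H os's form of the Littlewood--Offord lemma \cite{Er}, a sum of $m$ non-zero real numbers with random signs takes a given value with probability at most $2^{-m}\binom m{\lfloor m/2\rfloor}\le m^{-1/2}$. Applying a generic linear functional, we see that a non-regular chain with $r_j\ge k_j/2$ lies in $J(p)$ with probability at most $\sqrt{2/k_0}$. So for some $p$,
$$|J(p)|\le\frac{2\delta}{k_0}+2\delta\sqrt{\frac2{k_0}}\le\frac{4\delta}{\sqrt{k_0}}.$$
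A translate of the sum of the vertical segments lies in the fiber through $p$. By Lemma~\ref{L:fiber}, the total number of segments is at most
$$b+\sum k_j-\delta\bigl(1-120/\sqrt{k_0}\bigr).$$
As $k_0>120^2$, we get $\delta=0$ and $L(P)=b+\sum k_j$.

Thus all chains are regular and exactly $b$ segments are vertical. By Lemma~\ref{L:cycle}, the non-vertical segments have the same projections as the $[0,e_{j,l}]$, up to translation. Let $I$ be the one corresponding to $e_{j,l}$. Choose an edge of the cube $\prod[0,1]^{k_{j'}}$ parallel to $e_{j,l}$ on which, for every $j'$, one coordinate of the $j'$-th factor is identically $0$ and another is identically $1$. The part of $P$ over the image of this edge is a translate of $R+[0,e_{j,l}]$. In the lattice $\Lambda_0\oplus\Z e_{j,l}$ this is a product of $b+1$ polytopes of Minkowski length one. It contains a translate of the sum of $I$ and the vertical segments. By Lemma~\ref{L:product}, $I$ is a translate of $[0,e_{j,l}]$.

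Now take any maximal decomposition, and choose a lattice segment in each summand. By the above, the non-vertical ones are the $[0,e_{j,l}]$, each occurring once. This remains true if we change the choice in one summand. Hence every summand is either a translate of some $[0,e_{j,l}]$ or has constant projection. The sum of the $b$ summands of the second kind fits into a fiber with $J(p)=\varnothing$, which is a translate of $R$. Lemma~\ref{L:product} finishes the proof.
\end{proof}

\section{Number of $\F_q$-zeros for polytopes with chains}\label{S:systems}

In this section we rewrite $N_P(q)$ as the minimum of an average over a power of $G$. Put
$$\theta=-\frac1{q-2},\qquad\tau=-\frac{2q}{(q-1)^3-(q-1)^2-2}.$$
A {\it strength} is a rational function of the form
\begin{equation}\label{e:strength}
v=\frac{\lambda}{2t(1-\lambda)},\qquad\text{where }\lambda=\tau^i\theta^k,\quad i\in\{1,2\},\quad k\ge k_0.
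\end{equation}
We have $v=(-1)^{i+k}2^{i-1}t^{2i+k-1}(1+O(t))$. Therefore {\it for every $m\ge m_0=k_0+3$ there are strengths of order $m$ of both signs}. This is the purpose of the factor $\tau$, which will come from $S_2$. With $\theta$ alone, the sign would be determined by the parity of the order.

\begin{Def}
A {\it system} consists of finitely many variables $X_1,X_2,\dots$ with values in $G$, some disjoint {\it marked pairs} of variables, and finitely many {\it bonds}. A bond is a pair $(U_j,v_j)$, where $U_j$ is a monomial of norm at most $8$ in the variables and $v_j$ is a strength.

A {\it configuration} assigns a {\it parameter} $C_j\in G$ to each bond and an optimal polynomial $f_i\in\cL_E$ to each marked pair $(X_i',Y_i')$. Its {\it partition function} is
$$Z=\E_X\prod_ip_{f_i}(X_i',Y_i')\prod_j\bigl(1+v_j\ind{U_j=C_j}\bigr).$$
Here the average is uniform, and $p_f$ is the density, relative to the uniform law on $G^2$, of $(x^2,y^2)$ for a uniformly random point $(x,y,z)\in(\F_q^*)^3$ with $f\ne0$.
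\end{Def}

\begin{Th}\label{T:system}
For every system there exist a lattice polytope $P\subset\R^n$, with $n$ at least the number of variables, and a series $F_0$ with $F_0(0)=1$, such that for large $q$
$$1-t^nN_P(q)=F_0(t)\min Z.$$
The minimum is over all configurations.
\end{Th}

\begin{proof}
Take a block $E$ for each marked pair, and let the squares of its first two torus coordinates be the variables of the pair. For each other variable take a coordinate of $\Z^r$, and let the square of the corresponding torus coordinate be that variable. Then $U_j=u_j^2$ for a monomial $u_j$ of norm at most $8$. If $v_j$ is given by \eqref{e:strength} with $(i,k)=(i_j,k_j)$, take $i_j$ new blocks $S_2$ and let $z_j$ be the product of their third coordinates. Attach a chain of length $k_j$ whose vector $a_j$ is the exponent of $u_jz_j$. Let $P$ be the polytope \eqref{e:P}.

The torus of $\Lambda$ has additional coordinates $y_{j,l}$, subject to $\prod_ly_{j,l}=u_jz_j$. By Lemma~\ref{L:factors} and Theorem~\ref{T:chains}, the number $1-t^nN_P(q)$ is the least probability that
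$$\prod_if_i\prod_{j,l}(y_{j,l}-c_{j,l})\ne0$$
at a random point of the torus, where $0\ne f_i\in\cL_{R_i}$ and $c_{j,l}\in\F_q^*$.

Fix the coordinates belonging to $\Lambda_0$. Then different chains are independent, and any $k_j-1$ of the $y_{j,l}$ in one chain are independent and uniform. Put $c_j=\prod_lc_{j,l}$. By inclusion--exclusion, the probability that no binomial of the $j$-th chain vanishes is
\begin{equation}\label{e:chain}
(1-t)^{k_j}\Bigl(1+\theta^{k_j}\bigl((q-1)\ind{u_jz_j=c_j}-1\bigr)\Bigr).
\end{equation}
The second factor is $1+O(t^{k_0-1})$. On the other hand, replacing an optimal $f_i$ by a non-optimal one increases $\Pr[f_i\ne0]$ by at least $t^3$. So at a minimum every $f_i$ is optimal.

Condition on the event that no $f_i$ vanishes. Its probability is a fixed polynomial in $t$, and the blocks remain independent. Let $\delta_\gamma(z)=\ind{z^2=\gamma}/(2t)-1$ for $\gamma\in G$. By Proposition~\ref{P:blocks}(1), the third coordinate of a block $S_2$ has density proportional to $(q-1)^2-(q-3)-q\ind{z^2=\gamma}$. After normalization this density is $1+\tau\delta_\gamma$. The functions $\delta_\gamma$ have mean zero, and the multiplicative convolution of $\delta_\gamma$ and $\delta_{\gamma'}$ is $\delta_{\gamma\gamma'}$. Hence $z_j$ has density $1+\tau^{i_j}\delta_{\gamma_j}$ for some $\gamma_j\in G$.

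With $\lambda_j=\tau^{i_j}\theta^{k_j}$, the average over $z_j$ of the second factor of \eqref{e:chain} is therefore
$$1+\lambda_j\delta_{\gamma_j}(c_j/u_j)=(1-\lambda_j)\bigl(1+v_j\ind{U_j=c_j^2/\gamma_j}\bigr).$$
The elements $C_j=c_j^2/\gamma_j$ range independently over $G$. The theorem follows.
\end{proof}

\section{Networks with prescribed weight}\label{S:networks}

An {\it anchor} for a variable $w$ is a bond $(w,v)$ with $v$ positive of order $m_0$ or $m_0+1$. With parameter $1$ it gives $w$ the probability law
$$\pi(w)=\pi_0+\rho\ind{w=1},\qquad\pi_0=\frac{2t}{1+2tv},\qquad\rho=v\pi_0.$$
We will see in Lemma~\ref{L:rigid} that, at a minimum of $Z$, a weak negative bond on anchored variables has parameter $1$. Positive bonds do not have this property. So in this section we use only anchors and negative bonds, all with parameter $1$.

Fix an integer $M\ge m_0+3$. An {\it $M$-network} on {\it terminal} variables $X=(X_1,X_2,\dots)$ consists of additional {\it hidden} variables, each with an anchor, and of negative bonds $(U_j,v_j)$ of order at least $M$ on all these variables. Its {\it weight} is
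$$W(X)=\E\prod_j\bigl(1+v_j\ind{U_j=1}\bigr),$$
where the hidden variables are independent and have their laws $\pi$.

A {\it condition} is a function $\ind{U=1}$ with $U$ a monomial. Its norm is the norm of $U$.

\begin{Th}\label{T:network}
Let $H(X)$ be a $\Q(t)$-linear combination of products of conditions of norm at most $3$. For every sufficiently large $e$ there exist an $M$-network, a positive integer $D$, and series $c,b_i$ of order at least $M$ such that
$$\log W(X)=Dt^eH(X)+c+\sum_ib_i\ind{X_i=1}+O(t^{e+1}).$$
\end{Th}

For the proof, consider linear combinations $H$ of products of conditions, in any finite set of terminals, whose coefficients are series. Let $\cH_K$ be the set of those $H$ for which
\begin{equation}\label{e:HK}
\log W=DH+c+\sum_ib_i\ind{X_i=1}+O(t^K)
\end{equation}
for some $M$-network, some positive integer $D$, and some series $c,b_i$ of order at least $M$. The weight of a union of networks with disjoint hidden variables is the product of their weights. Hence $\cH_K$ is closed under sums and positive rational multiples. It is also closed under adding terms of order at least $K$.

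Call a product of conditions $I$ {\it good} if there is an $e$ such that $\varphi I\in\cH_K$ for all $K$ and all series $\varphi$ of order at least $e$. The empty network shows that $1$ and $\ind{X_i=1}$ are good. Matching coefficients one at a time up to $t^K$ gives the following criterion.

\smallskip
\noindent$(*)$ {\it Suppose that for all $K$, all large $m$, and both signs, $\cH_K$ contains $\varphi I$ for some series $\varphi$ of order $m$ and of that sign. Then $I$ is good.}
\smallskip

\noindent Here and in the rest of this section, ``large'' refers to a threshold independent of $K$.

\begin{Lemma}\label{L:hide}
Let $I_1,I_2$ be products of conditions and $u$ a monomial, none involving the variable $w$. Suppose
$$\varphi I_1\ind{w=u}+\psi I_2\ind{w=1}\in\cH_K,$$
where $\varphi,\psi$ have orders $m',m''\ge M$. Then $\cH_K$ contains an element $\chi I_1I_2\ind{u=1}+H'$, in which $\chi$ has order $m'+m''+1$ and the sign of $\varphi\psi$, and $H'$ is a combination of $I_1$, $I_2$, $I_1I_2$, $I_1\ind{u=1}$ with coefficients of order at least $\min(m',m'')$.
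\end{Lemma}

\begin{proof}
Take a network satisfying \eqref{e:HK}, and make $w$ a hidden variable. Absorb the term $b\ind{w=1}$ of \eqref{e:HK} into the law of $w$. The new law $\pi'$ is constant on $G\setminus\{1\}$, and both of its values are series of the form $2t(1+O(t))$. Put $\varphi'=e^{D\varphi}-1$ and $\psi'=e^{D\psi}-1$. Then $\cH_K$ contains the logarithm of
$$1+\varphi'I_1\pi'(u)+\psi'I_2\pi'(1)+\varphi'\psi'I_1I_2\ind{u=1}\pi'(1).$$
This logarithm equals
\begin{multline*}
I_1\log\bigl(1+\varphi'\pi'(u)\bigr)+I_2\log\bigl(1+\psi'\pi'(1)\bigr)\\
+I_1I_2\log\left(1+\frac{\varphi'\psi'\,\pi'(1)\bigl(\ind{u=1}-\pi'(u)\bigr)}{(1+\varphi'\pi'(u))(1+\psi'\pi'(1))}\right).
\end{multline*}
It depends on $u$ only through $\ind{u=1}$, so it has the required form. The coefficient $\chi$ is the difference between the values of the last logarithm at $u=1$ and at $u\ne1$. This difference is $2D^2t\varphi\psi(1+O(t))$.
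\end{proof}

\begin{Lemma}\label{L:two}
Let $u,u'$ be monomials of norm at most $4$ such that $\ind{u=1}$ and $\ind{u'=1}$ are good. Then $I=\ind{u=u'}$ and $I'=\ind{u=1}\ind{u'=1}$ are good.
\end{Lemma}

\begin{proof}
We construct four kinds of elements of $\cH_K$.

(a) A single bond $(u/u',v)$ has $\log W=\log(1+v)I$. This gives $\varphi I$ with $\varphi$ negative of any large order.

(b) Take one hidden variable $w$ and bonds $(w/u,v)$ and $(w/u',v')$ of large orders $m'$ and $m''$. Then
$$W=\bigl(1+v\pi(u)\bigr)\bigl(1+v'\pi(u')\bigr)+vv'\bigl(\pi(u)I-\pi(u)\pi(u')\bigr).$$
The span of $1,\ind{u=1},\ind{u'=1},I,I'$ is closed under multiplication, so we may expand $\log W$ in these five functions. The coefficients of the first three have order at least $\min(m',m'')$. These three functions are good, so their terms can be removed. The coefficients of $I$ and $I'$ are
$$vv'\bigl(\pi_0+O(t^M)\bigr)\qquad\text{and}\qquad vv'\bigl(\rho-\rho^2+O(t^M)\bigr).$$
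Thus, for every large $m$, we obtain two elements $\varphi I+\psi I'$ with $\varphi,\psi$ positive and $\varphi$ of order $m$. If the anchor of $w$ has order $m_0$, then $\psi$ has order $m+m_0$. If it has order $m_0+1$, then $\psi$ has order $m+m_0+1$.

(c) Start with the first element of (b). Cancel its coefficient of $I$ term by term up to $t^K$, by adding positive rational multiples of the elements (a) and of the second elements of (b), of orders $m,m+1,\dots$. This changes the coefficient of $I'$ only in orders above $m+m_0$. We obtain $\psi I'$ with $\psi$ positive of any large order.

(d) Let $w$ be a new variable. Apply (a) to the pair $(w,u)$ and (c) to the pair $(w,u')$. This gives $\varphi\ind{w=u}+\psi\ind{u'=1}\ind{w=1}\in\cH_K$, with $\varphi$ negative and $\psi$ positive, of any large orders. Apply Lemma~\ref{L:hide} with $I_1=1$ and $I_2=\ind{u'=1}$. The terms of $H'$ are good and can be removed. We obtain $\chi I'$ with $\chi$ negative of any large order.

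By (c), (d), and $(*)$, the product $I'$ is good. Removing the term in $I'$ from (b) now gives $\varphi I$ with $\varphi$ positive of any large order. Together with (a), this shows that $I$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:network}]
A condition of norm at least $2$ can be written as $\ind{u=u'}$ with $u,u'$ of smaller norm. By Lemma~\ref{L:two} and induction, every condition of norm at most $4$ is good. So is every product of two such conditions.

We show by induction on $r$ that $\prod_{i=1}^r\ind{u_i=1}$ is good whenever $u_1$ has norm at most $4$ and the other $u_i$ have norm at most $3$. Let $r\ge3$ and put
$$I_1=\prod_{i\ge3}\ind{u_i=1},\qquad I_2=\ind{u_1=1},\qquad u=u_2.$$
For a new variable $w$, the inductive hypothesis covers $\ind{w=u}I_1$ and $I_2\ind{w=1}$. It also covers $I_1$, $I_2$, $I_1I_2$, and $I_1\ind{u=1}$. Hence Lemma~\ref{L:hide} applies with $\varphi,\psi$ of any signs and any large orders, and $H'$ can be removed. By $(*)$, the product $I_1I_2\ind{u=1}$ is good.

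Thus all products occurring in $H$ are good, and $t^eH\in\cH_{e+1}$ for every large $e$.
\end{proof}

\section{Counting functions in terms of one conic}\label{S:conic}

The variables of a system are squares, so they record elements of $\F_q^*$ only up to sign. In this section we recover the field from them. Let $G_0=G\cup\{0\}$. For $X,Y,V\in G_0$ put $T(X,Y,V)=1$ if some square roots of $X$, $Y$, and $V$ add up to zero, and $T(X,Y,V)=0$ otherwise. Thus $T(X,Y,1)$ is the indicator function of the conic $(1+X-Y)^2=4X$.

Let $\cD$ be the smallest class of functions on powers of $G$, defined for all large $q$, with the following properties. It contains the conditions of norm at most $3$ and the functions $T(X_i,X_j,1)$. It is closed under $\Q(t)$-linear combinations, products, and summation over a variable.

\begin{Prop}\label{P:conic}
Let $\Phi$ be a counting function in $k$ parameters. Then
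$$\Psi(\sigma_1,\dots,\sigma_{2k})=\Phi(q,\sigma_1-\sigma_2,\dots,\sigma_{2k-1}-\sigma_{2k})$$
belongs to $\cD$. For large $q$, its maximum on $(G\setminus\{1\})^{2k}$ is $\max_s\Phi(q,s)$.
\end{Prop}

\begin{proof}
The equation $x^2-y^2=s$ has at least $q-1$ solutions, and at most $12$ of them have a coordinate in $\{0,\pm1\}$. This proves the second statement.

For the first, say that a function with arguments in $G_0$ is in $\cD$ if this holds after setting any subset of these arguments to zero and restricting the others to $G$. The extended class is closed under summation over $G_0$. It contains $\ind{X=0}$, $\ind{X=1}$, $\ind{X=Y}$, and $\ind{XY=V}$. If the indicator of the graph of a map is in $\cD$, then the map can be substituted into any function of $\cD$, by summing over its value. In particular $T\in\cD$, since $T(X,Y,0)=\ind{X=Y}$, $T$ is symmetric, and $T(X,Y,V)=T(X/V,Y/V,1)$ for $V\ne0$.

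The map $x\mapsto(x^2,(1-x)^2)$ is a bijection from $\F_q$ onto the set of $(X,Y)\in G_0^2$ with $T(X,Y,1)=1$. Its inverse is $x=(1+X-Y)/2$. We use it to allow arguments in $\F_q$. Then $\cD$ is closed under summation over $\F_q$. It contains equality, the relations $x=0$ and $x=1$, and the graphs of the maps $x\mapsto x^2$ and $x\mapsto(1-x)^2$ from $\F_q$ to $G_0$.

Next we obtain the map $(x,y)\mapsto(x-y)^2\in G_0$. Put
$$g(V)=T(x^2,y^2,V)\,T\bigl((1-x)^2,(1-y)^2,V\bigr).$$
This is the indicator function of
$$\{(x-y)^2,(x+y)^2\}\cap\{(x-y)^2,(2-x-y)^2\}.$$
The intersection contains $(x-y)^2$. It can contain a second element only if $x+y=1$, and that element is then $1$. Therefore
$$\ind{V=(x-y)^2}=g(V)\ind{V\ne1}+\ind{V=1}\Bigl(1-\sum_{V'\ne1}g(V')\Bigr)\in\cD.$$

The field operations are now given by
\begin{align*}
z=x+y&\iff(z-x)^2=y^2,\ \ (z-y)^2=x^2,\ \text{ and not }(z=0,\ x=y\ne0),\\
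z=xy&\iff z^2=x^2y^2,\ \ (z-x)^2=x^2(1-y)^2.
\end{align*}
Indeed, a solution $z\ne x+y$ of the first two equations satisfies $z=x-y=y-x$. In the second line, $z=-xy$ is a solution only when $xy=0$.

So the graphs of addition and multiplication are in $\cD$, and hence so is every counting function. Finally, the inclusion $G\subset\F_q$ has its graph in $\cD$. Its indicator at $(\sigma,y)$ is $\frac12\sum_{x\in\F_q}\ind{x^2=\sigma}\ind{y=x\cdot x}$, where the first equality is in $G_0$ and the second is in $\F_q$.
\end{proof}

\section{Number of $\F_q$-zeros of polynomials in $\cL_P$: universality}\label{S:main}

We now assemble the system that proves Theorem~\ref{T:main}. Put $m_1=8m_0+17$ and $m_2=m_0+m_1+5$. In this section $v$ is a fixed positive strength of order $m_1$. We use three kinds of {\it units}, all of whose anchors have order $m_0$.
\begin{enumerate}
\item A {\it plain unit} is one anchored variable.
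\item A {\it parameter unit} is an anchored variable $S$ with an extra bond $(S,v)$. The parameter of this bond is denoted by $\sigma$.
\item A {\it conic unit} consists of a marked pair $(X',Y')$, two further variables $X,Y$ with anchors, and the bonds $(X'/X,v)$ and $(Y'/Y,v)$.
\end{enumerate}
Consider a system made of finitely many disjoint units and an $M$-network with $M\ge m_2$, whose terminals are the anchored variables of the units. All parameters, including those in the network, are now free. Let
$$f_0=1-x-y+z(xy+2).$$
This is the optimal polynomial of Proposition~\ref{P:blocks}(2) with $\{\alpha,\beta\}=\{-1,2\}$. These two elements are distinct and non-zero because $q$ is coprime to $6$.

\begin{Lemma}\label{L:rigid}
For large $q$, every configuration minimizing $Z$ has the following form after the variables are rescaled. Each marked pair carries $f_0$, each parameter unit has $\sigma\ne1$, and all other parameters equal $1$.
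\end{Lemma}

\begin{proof}
Multiplying the anchored variables by elements of $G$, we make the parameters of all anchors equal to $1$. Rescaling the marked pairs, we bring their polynomials to the form in Proposition~\ref{P:blocks}(2). This changes the other parameters within $G$ and does not change $Z$.

Let $(U,v')$ be a negative bond of the network, with parameter $C$. With all other data fixed, $Z$ is a positive multiple of $1+v'\Pr[U=C]$, where the probability is weighted by the remaining factors of $Z$. All bonds other than anchors have order at least $m_1$. Hence the joint law of the anchored variables is the product of their laws $\pi$, times $1+O(t^{m_1})$.

Under the product law, each variable is set to $1$ with probability $\rho$ and is uniform otherwise. So the law of $U$ is a mixture of uniform laws on subgroups of $G$, each of which gives $1$ at least as much mass as any other element. The trivial subgroup has weight at least the product of the $\rho$ over the variables in $U$. There are at most $8$ of them, so this product has order at most $8(m_0+2)<m_1$. Therefore $\Pr[U=1]>\Pr[U=C]$ for all $C\ne1$. Since $v'<0$, a minimum has $C=1$.

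The negative bonds together change $Z$ by a factor $1+O(t^M)$, and without them $Z$ factors over the units and hidden variables. So at a minimum, the factor of each unit is within a factor $1+O(t^M)$ of its least possible value. Put $\kappa=v\rho/(1+v\pi_0)$, a positive series of order $m_0+m_1+1$. The factor of a parameter unit is proportional to $1+\kappa\ind{\sigma=1}$. Hence $\sigma\ne1$.

Consider a conic unit with polynomial $f$ and parameters $C,C'$. After averaging over $X$ and $Y$, its factor is proportional to
$$1+\kappa\bigl(\Pr[x^2=C]+\Pr[y^2=C']\bigr)+O(\kappa^2).$$
Here $(x,y,z)$ is uniform on the set where $f\ne0$, which has the same size for all optimal $f$. By Proposition~\ref{P:blocks}(2), the number of its points with $x^2=C$ is
$$2(q-1)^2-2(q-3)-\ind{C=1}-q\ind{C=\alpha^2}-q\ind{C=\beta^2}.$$
We have $\alpha^2\ne\beta^2$ and $\alpha,\beta\ne1$. So this number is least exactly when $C=1$ and $\{\alpha,\beta\}=\{-1,2\}$. The same holds for $y$ and $C'$. Any other choice increases the factor by at least $\kappa t^3(1+o(1))$, and $\kappa t^3$ has order less than $M$. Thus $f=f_0$ and $C=C'=1$.
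\end{proof}

Let $\sigma=(\sigma_1,\dots,\sigma_d)\in(G\setminus\{1\})^d$ list the parameters of the parameter units. In the configuration of Lemma~\ref{L:rigid}, the units define a probability law on the terminals, under which different units are independent. Write $\E_\sigma$ for the average with respect to this law. The normalizing constants lie in $\Q(t)$ and do not depend on $\sigma$. Hence
\begin{equation}\label{e:minZ}
\min Z=F_1(t)\min_\sigma\E_\sigma W
\end{equation}
for a series $F_1$ with $F_1(0)=1$, where $W$ is the weight of the network.

\begin{Lemma}\label{L:average}
For every function $\Psi\in\cD$ on $G^d$ there is a collection of units, $d$ of them parameter units, and a function $H$ of the terminals as in Theorem~\ref{T:network}, such that $\E_\sigma H=\Psi(\sigma)$ for all $\sigma\in(G\setminus\{1\})^d$.
\end{Lemma}

\begin{proof}
Let $\nu(X,Y)$ be the number of zeros of $f_0$ with $x^2=X$ and $y^2=Y$. At most one choice of the square roots has $x+y=1$. So \eqref{e:linear} gives
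$$\nu(X,Y)=4-T(X,Y,1)-2\ind{XY=4}+q\ind{\{X,Y\}=\{1,4\}}.$$
The values of $\nu$ lie in $\{1,2,3,4,q+1\}$, and $T(X,Y,1)=1$ exactly when $\nu\in\{1,3,q+1\}$.

Up to factors in $\Q(t)$, the laws of the three kinds of units are
$$\pi(X),\qquad\pi(S)\bigl(1+v\ind{S=\sigma}\bigr),\qquad\pi(X)\pi(Y)\xi(X,Y),$$
where
\begin{align*}
\xi(X,Y)&=\sum_{X',Y'}\bigl(4(q-1)-\nu(X',Y')\bigr)\bigl(1+v\ind{X'=X}\bigr)\bigl(1+v\ind{Y'=Y}\bigr)\\
&=c_0-v\bigl(\eta(X)+\eta(Y)\bigr)-v^2\nu(X,Y).
\end{align*}
Here $c_0\in\Q(t)$ and $\eta(X)=(q+1)\ind{X=1}+q\ind{X=4}$. Thus the values of $\xi$ come from a finite list of rational functions. Since $\eta$ takes values in $\Z[q]$ and $v=O(t^{m_1})$, members of the list with different values of $\nu$ are different. By interpolation, $T(X,Y,1)$ is a polynomial in $\xi(X,Y)$ with coefficients in $\Q(t)$.

It follows that $\Psi(\sigma)$ is a $\Q(t)$-linear combination of sums
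$$\sum I\cdot\prod_{l=1}^d\ind{S_l=\sigma_l}\prod_i\xi(X_i,Y_i).$$
Each sum is over all variables occurring in it, and $I$ is a product of conditions of norm at most $3$. By adding variables, and equalities to $I$, we may assume that the $S_l,X_i,Y_i$ are distinct variables. Substitute
$$\ind{S_l=\sigma_l}=v^{-1}\bigl(1+v\ind{S_l=\sigma_l}\bigr)-v^{-1}$$
and expand. In each resulting sum, assign a variable carrying $1+v\ind{S_l=\sigma_l}$ to the $l$-th parameter unit. Assign each pair carrying $\xi$ to its own conic unit, and each remaining variable to its own plain unit. Then multiply and divide by $\pi$ in every variable, noting that $1/\pi(X)$ is a combination of $1$ and $\ind{X=1}$. The sum becomes $\E_\sigma$ of a function of the required form. Unused units do not affect the average, so one sufficiently large collection of units serves for all the sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
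Let $\Psi$ be as in Proposition~\ref{P:conic}. By Lemma~\ref{L:average}, choose units and $H$ with $\E_\sigma H=-\Psi(\sigma)$. Choose an integer $h\ge0$ with $H=O(t^{-h})$. Then choose $M\ge\max(m_2,h+1)$, and finally $e\ge2h+1$ large enough for Theorem~\ref{T:network}. Attach the network given by that theorem. Its weight is
$$W=W_0\cdot\bigl(1+Dt^eH+O(t^{e+1})\bigr),\qquad W_0=\exp\Bigl(c+\sum b_i\ind{X_i=1}\Bigr).$$

The average $\E_\sigma W_0$ factors over the units. It involves only the probabilities that given terminals equal $1$. These lie in $\Q(t)$, and they do not depend on $\sigma$ because all $\sigma_l\ne1$. So $\E_\sigma W_0=F_2(t)$ for a series $F_2$ with $F_2(0)=1$. Since $W_0=1+O(t^{h+1})$, we get
$$\E_\sigma W=F_2(t)\bigl(1-Dt^e\Psi(\sigma)+O(t^{e+1})\bigr),$$
uniformly in $\sigma$.

Let $P\subset\R^n$ be the polytope which Theorem~\ref{T:system} attaches to this system. By adding unused plain units, we may assume $n\ge e+h$. Put $F=F_0F_1F_2$. Then \eqref{e:minZ} and Proposition~\ref{P:conic} give
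$$N_P(q)=t^{-n}(1-F(t))+Dt^{e-n}F(t)\bigl(\mu(q)+O(t)\bigr).$$
Let $A$ and $B$ be obtained from $t^{-n}(1-F)$ and $Dt^{e-n}F$ by discarding the positive powers of $t$. They are polynomials in $q$, and $B$ has degree $n-e$ and leading coefficient $D$. Since $\mu=O(t^{-h})$, the discarded terms contribute $O(t^{1-h})$. This is $B\cdot O(t)$, because $n-e\ge h$.
\end{proof}

\section{Examples of toric codes with prescribed arithmetic}\label{S:examples}

In this section we choose particular counting functions and prove Theorem~\ref{T:intro-undecidable} and Corollary~\ref{C:codes}.

\begin{Ex}\label{Ex:families}
Let $\mathcal X\to\mathcal S$ be a morphism of schemes of finite type over $\Z$. Let $\mu(q)$ be the maximum of $|\mathcal X_s(\F_q)|$ over $s\in\mathcal S(\F_q)$, or zero if there is no such $s$. Partition $\mathcal S$ into finitely many locally closed affine pieces, and do the same with their preimages. Passing to disjoint unions does not change $\mu$. So we may assume that $\mathcal S$ is closed in $\mathbb A^k$ and $\mathcal X$ is closed in $\mathbb A^k\times\mathbb A^l$. Then Theorem~\ref{T:main} applies and gives Corollary~\ref{C:codes}(1).

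For instance, take the universal family of smooth tricanonically embedded curves of genus $g\ge2$, see \cite[\S1]{DM}. Then $\mu(q)$ is the largest number of points on a curve of genus $g$ over $\F_q$, the function studied in \cite{Se}. Thus, for each such $g$, finding this number for large $q$ coprime to $6$ reduces to finding the minimum distance of the toric codes of one polytope.
\end{Ex}

For the remaining examples we need a counting function that behaves like an integer variable.

\begin{Lemma}\label{L:integers}
There is an integer-valued counting function $\Upsilon$ with $|\Upsilon|\le20q$ which, for large $q$, takes every integer value in $[-q,q]$.
\end{Lemma}

\begin{proof}
Let $a(s_1,s_2)=q-|\{(x,y)\in\F_q^2:y^2=x^3+s_1x+s_2\}|$. Then $|a|\le2\sqrt q$, by Hasse's bound for smooth cubics and by a direct count for singular ones. By \cite[Th 4.1]{Wa}, every integer prime to $q$ of absolute value at most $2\sqrt q$ is the Frobenius trace of an elliptic curve over $\F_q$. Since $q$ is coprime to $6$, each such integer is a value of $a$.

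For any integer $m$, one of $m+1$ and $m+2$ is prime to $q$. So the difference of two copies of $a$, with independent parameters, takes every integer value of absolute value at most $2\sqrt q-2$. Let $\Upsilon=b_1b_2+b_3$, where the $b_i$ are three independent differences of this kind. Division with remainder by $\lceil\sqrt q\rceil$ proves the claim.
\end{proof}

A real number is {\it left-computable} if the set of rational numbers below it is recursively enumerable.

\begin{Th}\label{T:omega}
For every left-computable $\omega\in(0,1)$ there exist a lattice polytope $P$, a polynomial $A\in\Q[q]$, and positive integers $D,\ell$ such that
$$N_P(q)=A(q)+(D\omega+o(1))\,q^\ell.$$
\end{Th}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Da}, every recursively enumerable set of tuples of integers is Diophantine. Hence there is a polynomial $Q(a,b,z_1,\dots,z_r)$ over $\Z$ such that, for integers $a$ and $b$, the equation $Q(a,b,z)=0$ has an integer solution $z$ if and only if $0\le a<\omega b$. Consider
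$$\Phi=y-q^2\Bigl(Q(a,b,z)^2+\bigl(aq-by-w_1^2-w_2^2-w_3^2-w_4^2\bigr)^2\Bigr).$$
Substitute for $a,b,y,z_i,w_i$ copies of $\Upsilon$ with independent parameters. This makes $\Phi$ a counting function.

If one of the two squares is non-zero, then $\Phi\le20q-q^2<0$. If both vanish, then $b>0$ and $\Phi=y\le aq/b<\omega q$. Conversely, fix integers $a,b$ with $0\le a<\omega b$ and a solution $z$. For large $q$ we can take $y=\lfloor aq/b\rfloor$ and find the $w_i$ by the four-square theorem, with all values in $[-q,q]$. Therefore $\mu(q)=(\omega+o(1))q$. Now apply Theorem~\ref{T:main}, and let $\ell=\deg B+1$.
\end{proof}

\begin{Cor}\label{C:undecidable}
There is a lattice polytope $P$ with $N_P(q)=A(q)+(\Omega+o(1))q^\ell$, where $A\in\Q[q]$, $\ell\ge1$, and $\Omega$ is uncomputable. The set of $U\in\Q[q]$ such that $N_P(q)\le U(q)$ for all large $q$ coprime to $6$ is not recursively enumerable. In particular, it is not decidable.
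\end{Cor}

\begin{proof}
Let $\omega=\sum4^{-i}$, where $i$ runs over a recursively enumerable set of positive integers which is not recursive. Then $\omega$ is left-computable but not computable, so it is irrational. Apply Theorem~\ref{T:omega} and put $\Omega=D\omega$. For $r\in\Q$, the polynomial $A+rq^\ell$ is eventually an upper bound for $N_P$ if and only if $r>\Omega$. If these $r$ could be enumerated, we could approximate $\omega$ from both sides, and it would be computable.
\end{proof}

This also proves Corollary~\ref{C:codes}(2). The argument is unchanged if $q$ is restricted to any infinite set of prime powers coprime to $6$, such as the primes or the powers of $5$.

\begin{proof}[Proof of Corollary~\ref{C:codes}(3)]
Manders and Adleman \cite{MA} showed that it is NP-complete to decide, given positive integers $a,b,c$, whether $ax^2+by=c$ has a solution in natural numbers. Put $\langle a,b\rangle=(a+b)^2+a$, and encode an instance injectively by $m=\langle\langle a,b\rangle,c\rangle$. Consider the requirements that $a,b,c$ be positive, that $x,y$ be natural numbers, and that
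$$ax^2+by=c,\qquad m^3\le q<(m+1)^3.$$
Write each inequality as an equation with four squares. Let $-\Phi$ be the sum of the squares of all the resulting equations, with independent copies of $\Upsilon$ substituted for $a,b,c,x,y$ and the auxiliary unknowns. For large $q$, all entries of a solution lie in $[-q,q]$. Hence $\mu(q)=0$ if $\lfloor q^{1/3}\rfloor$ encodes a solvable instance, and $\mu(q)\le-1$ otherwise.

Let $P$ be given by Theorem~\ref{T:main}. For large $q$ we can compute $\mu(q)$ from $q$ and $d(\cC_P)$ in polynomial time. By Ingham's theorem \cite{In}, the number of primes between $m^3$ and $(m+1)^3$ is asymptotic to $m^2/\log m$. So random sampling finds a prime $q$ in this interval in expected polynomial time. This gives the reduction for all but finitely many instances, which suffices.
\end{proof}

\end{document}
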